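# A one-contraction proof for monotone infinite-horizon forward–backward SDEs with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu proved existence and uniqueness for fully coupled, monotone, infinite-horizon forward–backward SDEs with jumps and a coupled initial condition. We give a short proof of the full theorem. We write the forward equation in weak form and add a least-squares term for the backward equation. The system then becomes $F(u)=0$ for an explicit, Lipschitz, strongly monotone map on a Hilbert space, and one contraction solves it. The proof uses no continuation, no auxiliary forward–backward system, and no existence theorem for SDEs or backward SDEs.

## 1. The theorem

Let $W$ be a $d$-dimensional Brownian motion. Let $N_1,\dots,N_l$ be Poisson random measures on $\mathbb R_+\times\mathcal E$ with $\sigma$-finite intensities $dt\,\pi_i(de)$, where $\mathcal E$ is a Borel subset of a Euclidean space. These noises are independent, and $(\mathcal F_t)$ is the augmented filtration they generate. In particular, $\mathcal F_0$ is trivial.

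To treat the noises together, introduce the separable Hilbert spaces
$$
\mathcal Z=\mathbb R^{n\times d}\times\prod_{i=1}^l L^2(\pi_i;\mathbb R^n),
\qquad
\mathcal R=\mathbb R^n\times\mathbb R^n\times\mathcal Z .
$$
For a $\mathcal Z$-valued process $Z=(z,r)$, write
$$
Z_t\,dM_t=z_t\,dW_t+\sum_{i=1}^l\int_{\mathcal E}r_i(t,e)\,\tilde N_i(dt,de).
$$
A dot denotes the inner product of $\mathbb R^n$, $\mathcal Z$ or $\mathcal R$.

Fix $K\in\mathbb R$. Let $H(E)$ be the Hilbert space of progressive $E$-valued processes with finite norm for
$$
\langle f,h\rangle=\mathbb E\int_0^\infty e^{Kt}f_t\cdot h_t\,dt,
\qquad \|f\|^2=\langle f,f\rangle .
$$
Put $H=H(\mathbb R^n)$. As usual, processes equal $dt\otimes d\mathbb P$-a.e. are identified, and stochastic integrals use predictable representatives. Thus left limits need not be displayed in integrands.

The unknown is $\theta=(x,y,Z)$, with $x$ and $y$ càdlàg, and the system is
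$$
\begin{aligned}
x_t&=\Phi(y_0)+\int_0^t b(s,\theta_s)\,ds+\int_0^t\Sigma(s,\theta_s)\,dM_s,\\
y_t&=y_0-\int_0^t g(s,\theta_s)\,ds+\int_0^t Z_s\,dM_s,
\qquad t\ge0.
\end{aligned}
\tag{1}
$$
Here $\Phi:\mathbb R^n\to\mathbb R^n$, and $\Sigma=(\sigma,\gamma)$ collects the diffusion and jump coefficients. Set
$$
A=(-g,b,\Sigma):\Omega\times[0,\infty)\times\mathcal R\to\mathcal R .
$$
The hypotheses, with constants $L,\mu>0$, are as follows.

- **(H1)** $A(\cdot,\theta)$ is progressive for each $\theta\in\mathcal R$, and $A(\cdot,0)\in H(\mathcal R)$.
- **(H2)** $A(t,\cdot)$ and $\Phi$ are $L$-Lipschitz.
- **(H3)** For all arguments,
$$
(A(t,\theta)-A(t,\theta'))\cdot(\theta-\theta')\le-\mu|\theta-\theta'|^2,
\qquad
(\Phi(y)-\Phi(y'))\cdot(y-y')\le0 .
$$
- **(H4)** $|K|<2\mu$.

**Theorem.** *Under (H1)–(H4), system (1) has exactly one solution $\theta\in H(\mathcal R)$. If $K>0$, this solution satisfies*
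$$
y_t=\int_t^\infty g(s,\theta_s)\,ds-\int_t^\infty Z_s\,dM_s .
\tag{2}
$$

For $0<K<2\mu$ this is the main theorem of Yu [16, Theorem 3.6]. Our hypotheses are then his (H3.1)–(H3.4), and $H(\mathcal R)$ is his $\mathcal L^{2,K}_{\mathbb F}(0,\infty)$. He understands the backward equation in the form (2), which implies the form in (1) by subtraction. The case $K=0$ also gives his uniqueness statement in the larger unweighted space [16, Remark 3.7].

## 2. Previous proofs and what is new

The method of continuation for monotone forward–backward SDEs is due to Hu and Peng [5], Yong [15], and Peng and Wu [11]. Peng and Shi [10] carried it to the infinite horizon with Brownian noise. Yu [16] treated jumps and the coupling $x_0=\Phi(y_0)$ with $\Phi$ merely monotone. His proof has five stages, numbered here as in the arXiv version:

1. Decay estimates at infinity (Proposition 2.1 and Corollary 2.3).
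2. Solvability of infinite-horizon backward SDEs, using the finite-horizon theory, an a priori estimate and a passage to the limit (Lemma 2.4 and Theorem 2.5).
3. Solvability of the algebraic equation $x=\Phi(x+p)$ (Lemma 3.2, which refers to [14] for $n>1$).
4. Solvability of a linear forward–backward system, by decoupling (Lemma 3.4).
5. A continuation lemma (Lemma 3.5), applied repeatedly. Each application is a contraction whose map requires solving the preceding system.

The later infinite-horizon results of Wei and Yu [13], Wei, Xu and Yu [12], and Hua and Luo [6] also use continuation. So does the recent finite-horizon theorem with jumps of Feng and Garry [3]. I know of no earlier proof of the Theorem by another method.

Two recent papers use monotone operators on a finite horizon with a prescribed initial state. Meynard [9] treats additive Brownian noise and, for numerical purposes, characterizes solutions as zeros of a monotone operator on a space of controls. That operator is evaluated by solving a decoupled forward–backward system. Keyworth [7] uses a related operator for systems with no martingale term in the forward equation, and proves existence by continuation. Neither setting contains (1).

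**What is new** is the proof, specifically the formulation (6) below. Its operator is written directly in terms of the coefficients, and its strong monotonicity is an algebraic computation. An integration-by-parts lemma and one contraction replace all five stages. The initial coupling needs no separate argument, since it contributes one term with a favourable sign.

The ingredients have classical origins. Duality between Itô processes goes back to Bismut [2], and Lü and Zhang [8] define solutions of backward equations by testing against Itô processes. Adding a least-squares residual to gain coercivity is an idea from stabilized mixed finite elements; see Franca and Hughes [4]. The final contraction is Zarantonello's [17], and we prove it in place.

## 3. Proof

### 3.1. The facts used

Call $v$ an *Itô process* if
$$
v_t=v_0+\int_0^t\dot v_s\,ds+\int_0^t Z^v_s\,dM_s,
$$
where $v_0\in\mathbb R^n$, and $\dot v,Z^v$ are progressive and square integrable on $\Omega\times[0,T]$ for every $T$. The process $v$ determines its drift $\dot v$ and its integrand $Z^v$, and it is bounded in $L^2(\Omega)$ on bounded intervals.

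Besides the Itô isometry, we use two textbook facts [1, Chapters 4 and 5].

*Product rule.* For Itô processes $X$ and $v$,
$$
e^{KT}\,\mathbb E[X_T\cdot v_T]
=X_0\cdot v_0+\mathbb E\int_0^T e^{Kt}\big[X\cdot(\dot v+Kv)+\dot X\cdot v+Z^X\cdot Z^v\big]\,dt .
\tag{3}
$$

*Martingale representation.* Every $\eta\in L^2(\mathcal F_T;\mathbb R^n)$ equals $\mathbb E\eta+\int_0^T\zeta\,dM$ for some predictable, square-integrable $\zeta$.

### 3.2. The weak form of a forward equation

Let $V$ be the space of Itô processes $v$ with
$$
\|v\|_V^2:=\|v\|^2+\|\dot v\|^2+\|Z^v\|^2<\infty .
$$

**Lemma.** *Let $x\in H$, and let $X$ be an Itô process with $\dot X\in H$ and $Z^X\in H(\mathcal Z)$. Then $x=X$ a.e. if and only if*
$$
X_0\cdot v_0+\langle x,\dot v+Kv\rangle+\langle\dot X,v\rangle+\langle Z^X,Z^v\rangle=0
\qquad\text{for all }v\in V.
\tag{4}
$$

Note that $X$ is not assumed to lie in $H$.

*Proof.* Suppose $x=X$. As $T\to\infty$, the right side of (3) tends to the left side of (4). The left side of (3) is an integrable function of $T\in(0,\infty)$, because $X,v\in H$. Its limit is therefore zero.

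Conversely, assume (4). Fix $T$ and put
$$
h=(X-x)\mathbf 1_{[0,T]}\in H,\qquad
I_t=\int_0^t e^{Ks}h_s\,ds,\qquad
v_t=e^{-Kt}\big(I_t-\mathbb E[I_T\mid\mathcal F_t]\big).
$$
By martingale representation, $v$ is an Itô process with $\dot v+Kv=h$. Also $v_T=0$, and $v,\dot v,Z^v$ vanish after $T$, so $v\in V$. For this $v$, subtracting (4) from (3) gives
$$
0=\mathbb E\int_0^T e^{Kt}(X-x)\cdot h\,dt=\|h\|^2 .
$$
Since $T$ is arbitrary, $x=X$ a.e. ∎

Taking $x=X=v$ in (4) gives
$$
|v_0|^2=-2\langle v,\dot v\rangle-K\|v\|^2-\|Z^v\|^2\le(1+|K|)\,\|v\|_V^2 .
\tag{5}
$$

It follows that $V$ is a Hilbert space. Indeed, if $(v^k)$ is Cauchy in $V$, then $v^k_0$, $\dot v^k$ and $Z^{v^k}$ converge. Let $v$ be the Itô process built from their limits. By Cauchy–Schwarz and the Itô isometry, $v^k_t\to v_t$ in $L^2(\Omega)$, locally uniformly in $t$. So $v$ coincides with the limit of $(v^k)$ in $H$, and $v^k\to v$ in $V$.

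### 3.3. Proof of the Theorem

We work in the Hilbert space $U=H\times V$. Thus $y$ is an Itô process from the outset, while $x$ is only square integrable. For $u=(x,y)\in U$, put $\theta=(x,y,Z^y)$, so that
$$
\|u\|_U^2=\|\theta\|^2+\|\dot y\|^2 .
$$
Write $g(\theta)$ for the process $g(t,\theta_t)$, and likewise for $b,\Sigma,A$. Set
$$
\kappa=\mu-\tfrac12|K|>0,\qquad \varepsilon=\kappa/L^2 .
$$
Define $F:U\to U$ by requiring, for all $w=(\xi,v)\in U$,
$$
\begin{aligned}
\langle F(u),w\rangle_U={}&\langle\dot y+g(\theta),\ \xi+\varepsilon\dot v\rangle\\
&-\Big[\Phi(y_0)\cdot v_0+\langle x,\dot v+Kv\rangle+\langle b(\theta),v\rangle+\langle\Sigma(\theta),Z^v\rangle\Big].
\end{aligned}
\tag{6}
$$
Hypothesis (H3) will control $\theta$. The term containing $\varepsilon$ is there to control $\dot y$, the only other part of the norm.

**Step 1: $F$ is well defined and Lipschitz.** By (H1) and (H2), $\theta\mapsto A(\theta)$ is a Lipschitz map of $H(\mathcal R)$ into itself. By (5), the map $v\mapsto v_0$ is bounded on $V$, and hence $u\mapsto\Phi(y_0)$ is Lipschitz. So every term of (6) pairs a Lipschitz function of $u$ with a bounded linear function of $w$. The Riesz theorem therefore defines $F(u)$, and $F$ has a finite Lipschitz constant $\Lambda$.

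**Step 2: the zeros of $F$ are exactly the solutions of (1) in $H(\mathcal R)$.** Suppose $F(u)=0$. Taking $v=0$ in (6) gives $\dot y=-g(\theta)$, which is the backward equation. The bracket in (6) then vanishes for every $v\in V$. Apply the Lemma with
$$
X_t=\Phi(y_0)+\int_0^t b(\theta)\,ds+\int_0^t\Sigma(\theta)\,dM .
$$
It shows that $X$ is a càdlàg representative of $x$. This is the forward equation, including its initial condition.

Conversely, let $\theta\in H(\mathcal R)$ solve (1). Then $y\in V$, $Z^y=Z$ and $\dot y+g(\theta)=0$. The bracket vanishes by the Lemma, so $F(x,y)=0$.

**Step 3: $F$ is strongly monotone.** Let $\Delta$ denote the difference between the values of a quantity at $u$ and at $u'$. Take $w=\Delta u$ in (6). The two terms $\pm\langle\Delta x,\Delta\dot y\rangle$ cancel, leaving
$$
\begin{aligned}
\langle\Delta F,\Delta u\rangle_U
&=-\langle\Delta A,\Delta\theta\rangle-\Delta\Phi\cdot\Delta y_0-K\langle\Delta x,\Delta y\rangle
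+\varepsilon\langle\Delta\dot y+\Delta g,\Delta\dot y\rangle\\
&\ge\kappa\|\Delta\theta\|^2+\frac\varepsilon2\big(\|\Delta\dot y\|^2-\|\Delta g\|^2\big)\\
&\ge\frac\kappa2\|\Delta\theta\|^2+\frac\varepsilon2\|\Delta\dot y\|^2
\ \ge\ m\|\Delta u\|_U^2,
\end{aligned}
\tag{7}
$$
where $m=\frac12\min(\kappa,\varepsilon)$. The first inequality uses (H3) and $|\langle f,h\rangle|\le\frac12(\|f\|^2+\|h\|^2)$. The second uses $\|\Delta g\|\le L\|\Delta\theta\|$.

**Step 4: the contraction.** Put $\tau=m/\Lambda^2$. By Steps 1 and 3,
$$
\|\Delta u-\tau\Delta F\|_U^2
\le(1-2\tau m+\tau^2\Lambda^2)\|\Delta u\|_U^2
=\Big(1-\frac{m^2}{\Lambda^2}\Big)\|\Delta u\|_U^2 .
$$
So $u\mapsto u-\tau F(u)$ is a contraction of $U$, and $F$ has exactly one zero. By Step 2, system (1) has exactly one solution in $H(\mathcal R)$.

Finally, if $K>0$, then
$$
\mathbb E\Big(\int_0^\infty|g(\theta)|\,dt\Big)^2\le\frac1K\|g(\theta)\|^2,
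\qquad
\mathbb E\int_0^\infty|Z|^2\,dt\le\|Z\|^2 .
$$
Hence both integrals in the backward equation converge in $L^2(\Omega)$ as $t\to\infty$, and so does $y_t$. The limit of $y_t$ is zero because $y\in H$. This gives (2). ∎

## 4. Two by-products

Neither result in this section is needed for the Theorem.

**Corollary 1 (stability).** *Assume (H1)–(H4), and let $\theta$ solve (1). Let $\theta'\in H(\mathcal R)$ solve (1) with other coefficients $(A',\Phi')$, where $A'(\theta')\in H(\mathcal R)$. Then*
$$
|y_0-y_0'|+\|\theta-\theta'\|\le C\big(|\Phi(y'_0)-\Phi'(y'_0)|+\|A(\theta')-A'(\theta')\|\big),
$$
*where $C$ depends only on $\mu$, $K$ and $L$.*

*Proof.* Let $\delta$ be the sum in parentheses, and put $u'=(x',y')\in U$. As in Step 2, the right side of (6) vanishes at $u'$ when the primed coefficients are used. Subtracting this identity from (6) and using (5) gives $\|F(u')\|_U\le C_1\delta$, with $C_1$ depending only on $\varepsilon$ and $K$. Since $F(u)=0$, inequality (7) gives $m\|u-u'\|_U\le C_1\delta$. Now apply (5) to $y-y'$. ∎

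The estimates in [16, Proposition 3.8] require either $\Phi=\Phi'$ or strong monotonicity of $\Phi$. Corollary 1 requires neither, at the price of a constant that also depends on $L$.

**Corollary 2 (only $g$ needs to be Lipschitz).** *The Theorem remains true if (H2) is replaced by the following conditions: $g(t,\cdot)$ is $L$-Lipschitz; $A(t,\cdot)$ and $\Phi$ are continuous; and $|A(t,\theta)|\le a_t+L|\theta|$ for some $a\in H(\mathbb R)$.*

*Proof.* The growth bound shows that $\theta\mapsto A(\theta)$ maps $H(\mathcal R)$ into itself. Every convergent sequence in $H(\mathcal R)$ has a subsequence that converges a.e. and is dominated by an element of $H(\mathbb R)$. By dominated convergence the map is continuous, and hence so is $F$.

Steps 2 and 3 and the proof of (2) are unchanged. In place of Step 4, use the Browder–Minty theorem [18, Theorem 26.A]: a continuous, strongly monotone map of a real separable Hilbert space into itself is bijective. ∎
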